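\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{Deterministic Distributed List Coloring:\\ One Short Proof, by Cutting Lists at the Median}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ghaffari and Kuhn [FOCS'21] that $(\Delta+1)$-coloring and $(\mathit{degree}+1)$-list coloring have deterministic distributed algorithms with round complexity $O(\log^2\Delta\cdot\log n)$.

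Their proof uses two coloring algorithms. One rounds fractional color assignments and needs large messages. The other obtains small messages by nesting this rounding inside a recursive partition of the color space. We use a single algorithm, in which each node repeatedly cuts its list at the median and keeps the cheaper half. The cost of an edge is determined by the endpoints of two intervals and a few counts, so the messages are small from the start.

The result is also somewhat stronger. For lists from a color space of any size $\calC$, we get $O(\log^2\Delta\cdot\log n)$ rounds with $O(\log\calC)$-bit messages. The earlier bound for this message size was $O(\log^2\calC\cdot\log n)$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

The coloring algorithm of Ghaffari and Kuhn~\cite{GK21} is a standard tool in distributed graph algorithms, and it still gives the best deterministic $\poly(\log n)$ bound for $(\Delta+1)$-coloring with small messages. This paper reproves their main theorem by a more direct argument. We begin with the setting and the known results.

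\subsection{Background on the Coloring Problem}

\paragraph{Model.}
The network is a graph $G=(V,E)$ with at most $n$ nodes and maximum degree at most $\Delta$. Nodes have distinct $O(\log n)$-bit identifiers and know the global parameters of the problem. In each synchronous round, a node may compute locally and exchange one message with each neighbor. Messages are unrestricted in the \LOCAL{} model and have $O(\log n)$ bits in the \CONGEST{} model~\cite{Lin92,Pel00}.

In \emph{$(\mathit{degree}+1)$-list coloring}, a node $v$ of degree $d(v)$ holds a list $L_v\subseteq\{1,\dots,\calC\}$ with $|L_v|\ge d(v)+1$. It must output a color from $L_v$, and adjacent nodes must output different colors. Giving every node the list $\{1,\dots,\Delta+1\}$ yields $(\Delta+1)$-coloring.

\paragraph{State of the Art.}
Randomized $O(\log n)$-round algorithms date from the 1980s~\cite{Lub86,ABI86}. Linial~\cite{Lin92} asked whether polylogarithmic time is possible deterministically, and Rozho\v{n} and Ghaffari~\cite{RG20} showed that it is, using network decomposition. Ghaffari and Kuhn then gave a direct and faster solution. Their main theorem~\cite[Theorem~1.1]{GK21} provides deterministic algorithms for
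\begin{itemize}
\item[(a)] $(\Delta+1)$-coloring in $O(\log^2\Delta\cdot\log n)$ rounds with $O(\log n)$-bit messages;
\item[(b)] $(\mathit{degree}+1)$-list coloring in $O(\log^2\Delta\cdot\log n)$ rounds with $O(\Delta\log\calC)$-bit messages;
\item[(c)] $(\mathit{degree}+1)$-list coloring in $O(\log^2\calC\cdot\log n)$ rounds with $O(\log\calC)$-bit messages.
\end{itemize}
Faour, Ghaffari, Grunau, Kuhn, and Rozho\v{n}~\cite{FGGKR23} generalized the underlying rounding method. Their overview also contains a streamlined account of the large-message algorithm for $(\Delta+1)$-coloring, which is the simplest earlier presentation we know. In \LOCAL, the best bound in terms of $n$ is now $\widetilde O(\log^{5/3}n)$~\cite{GG24}. For \CONGEST, the recent account of Fuchs and Kuhn~\cite{FK26} still lists (a), together with its extension to lists with $\calC\le\poly(\Delta)$.

\subsection{Our Contribution}

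We obtain (a), (b), and (c) from one algorithm with one analysis.

\begin{theorem}\label{thm:main}
On graphs with at most $n$ nodes and maximum degree at most $\Delta$, the $(\mathit{degree}+1)$-list coloring problem with colors from $\{1,\dots,\calC\}$ can be solved deterministically in $O(\log^2\Delta\cdot\log n)$ rounds with messages of $O(\log\calC)$ bits.
\end{theorem}

Statement (b) is immediate. Every degree is smaller than both $\calC$ and $n$, so we may assume $\Delta<\calC$ and $\Delta<n$. The first inequality gives (c). The second gives (a), by taking $\calC=\Delta+1$.

The proof has no fractional assignments, no partition of the color space, and no independent set computation. It also proves every distributed subroutine that it uses. The only outside facts are that a finite field exists for every order $2^j$, and that a nonzero polynomial of degree $r$ over a field has at most $r$ roots.

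\paragraph{Other implications, large color spaces.}
Theorem~\ref{thm:main} gives $O(\log^2\Delta\cdot\log n)$ rounds in \CONGEST{} for every $\calC\le\poly(n)$. As far as we know, this bound was previously available only for $\calC\le\poly(\Delta)$. We do not revisit the further applications in~\cite{GK21} to randomized coloring, arboricity, and $\Delta$-coloring.

\subsection{Our Method in a Nutshell}

Suppose that every node $v$ draws a uniformly random color from a set $A_v$ of $d(v)+1$ candidates. Then the expected number of conflicting edges is below $n/2$. If we can deterministically get below $3n/4$ conflicts, then dropping one endpoint of each conflict leaves a quarter of the nodes properly colored. We will get there by halving the sets $A_v$ about $\log\Delta$ times.

The plan for one step is that of~\cite{GK21}. Give each edge a cost that measures the chance of a conflict. A node acting alone can make progress without raising the total cost. When two neighbors act together, the cost of their edge rises by at most a constant factor. So we distribute the nodes over $O(\log\Delta)$ time slots such that the edges inside slots carry only an $O(1/\log\Delta)$ fraction of the cost, and we go through the slots in order. Over all steps, the cost grows by a small constant factor.

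The difficulty is communication. The exact conflict probability of sets $A$ and $B$ is $|A\cap B|/(|A||B|)$, and computing it means sending whole sets. To avoid this, the small-message algorithm of~\cite{GK21} restricts each list to one of about $\sqrt{\log\calC}$ globally fixed parts of the color space, and then recurses. A list may be spread very unevenly over these parts, so choosing a part is a fractional problem in itself. At each level of the recursion, the fractions are first perturbed to dyadic values and then rounded in an inner loop.

Our new ingredient is a different cost. Let $\spn{B}$ be the smallest interval of integers containing $B$. We replace $|A\cap B|$ by the average of its two upper bounds
\[
|A\cap\spn{B}|\qquad\text{and}\qquad|B\cap\spn{A}|.
\]
The owner of $A$ can compute the first number from just $\min B$ and $\max B$, and likewise for the second. These bounds are crude, but they are good enough initially and they are exact for single colors. They also fit well with cutting a set at its own median. The two halves span disjoint intervals, so a random half does not raise the expected cost. The two halves have nearly equal sizes, so no cost can rise by more than a constant factor. One comparison per node therefore completes a step.

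\subsection{Other Related Work}

\paragraph{Derandomizing a color trial.}
Narrowing down a random color in stages goes back to Luby~\cite{Lub93}. In the distributed setting, lists are split along a common partition of the color space by Kuhn~\cite{Kuh20} and by Bamberger, Kuhn, and Maus~\cite{BKM20}. The latter use the potential $\sum_v d(v)/|L_v|$, which also bounds our initial cost. Scheduling gradual steps by a weighted defective coloring, and writing off its monochromatic edges, is the central idea of~\cite{GK21}. Finishing by dropping one endpoint of each conflict appears in~\cite{FGGKR23}.

\paragraph{Defective coloring.}
Our schedule combines two known techniques, and we claim no new idea for it. The first is Linial's color reduction by polynomials~\cite{Lin92}, in the defective version of Kuhn~\cite{Kuh09} and the weighted version of Kawarabayashi and Schwartzman~\cite{KS18}. The second is the sequence of color trials of Barenboim, Elkin, and Goldenberg~\cite{BEG18}, in the polynomial form of Maus~\cite{Mau21}. Ghaffari and Kuhn use a recursive construction instead, but they remark that~\cite{BEG18} could be adapted to weights. See also~\cite{FGGKR23}, and~\cite{GG25} for a two-stage construction in the parallel setting. For our parameters, one application of each technique suffices.

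\subsection{Mathematical Preliminaries and Outline}

Logarithms have base $2$, and inside $O(\cdot)$ they are taken to be at least $1$. Graphs without edges are trivial, so we assume $1\le\Delta<\calC$. Throughout, we fix
\[
k:=\lceil\log(\Delta+1)\rceil\qquad\text{and}\qquad T:=\text{the least power of two with }T\ge300k.
\]
Thus $T=O(\log\Delta)$, and $O(T)$ bits fit in a message of size $O(\log\calC)$. For a power of two $q$, all nodes use the same representation of the field $\F_q$ by strings of $\log q$ bits.

Section~\ref{sec:defective} states the two auxiliary colorings that we need. Section~\ref{sec:halving} defines the cost and analyzes one halving step. Section~\ref{sec:coloring} proves Theorem~\ref{thm:main}, and Section~\ref{sec:defalg} constructs the auxiliary colorings.

\section{Weighted Defective Coloring}\label{sec:defective}

The following two lemmas are proved in Section~\ref{sec:defalg}. The first is applied once, to replace the identifiers by short strings.

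\begin{lemma}[Initial Coloring]\label{lem:initial}
A proper coloring $\psi$ of $G$ by strings of $T$ bits can be computed deterministically in $O(\log n)$ rounds with one-bit messages.
\end{lemma}

The second lemma provides the time slots of a halving step.

\begin{lemma}[Weighted Average Defective Coloring]\label{lem:defective}
Let $H$ be a subgraph of $G$ with nonnegative edge weights of total $W$, where each node knows the weights of its edges. Given $\psi$, one can deterministically compute a coloring $s$ of $H$ with $T$ colors whose monochromatic edges have total weight at most $15W/T$. This takes $O(T)$ rounds and uses messages of $O(T)$ bits.
\end{lemma}

\section{Candidate Sets with Edge Costs}\label{sec:halving}

\subsection{The Cost Function}

All sets of colors in this section are nonempty subsets of $\{1,\dots,\calC\}$.

\begin{definition}[Span, Halves, and Cost]
The \emph{span} of a set $A$ is the integer interval $\spn{A}:=\{\min A,\dots,\max A\}$. If $|A|\ge2$, the \emph{halves} of $A$ are the set of its $\lfloor|A|/2\rfloor$ smallest elements and the set of its remaining elements. If $|A|=1$, the only half of $A$ is $A$ itself. The \emph{cost} of two sets $A$ and $B$ is
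\[
c(A,B)=c(B,A):=\frac{|A\cap\spn{B}|+|B\cap\spn{A}|}{2\,|A|\,|B|}.
\]
\end{definition}

\begin{lemma}[Properties of the Cost]\label{lem:cost}
For all sets $A,B$ and colors $a,b$, the following hold.
\begin{itemize}
\item[(i)] $c(A,B)\le\frac1{2|A|}+\frac1{2|B|}$. Moreover, $c(\{a\},\{b\})$ is $1$ if $a=b$ and $0$ otherwise.
\item[(ii)] $\sum_{A'}\frac{|A'|}{|A|}\,c(A',B)\le c(A,B)$, where $A'$ ranges over the halves of $A$.
\item[(iii)] $c(A',B')\le9\,c(A,B)$ for every half $A'$ of $A$ and every half $B'$ of $B$.
\item[(iv)] A node holding $A$ can learn $c(A,B)$ from a neighbor holding $B$ in two rounds with $O(\log\calC)$-bit messages.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The numerator of $c(A,B)$ is at most $|A|+|B|$. A singleton is its own span.

(ii) The halves partition $A$, and their spans are disjoint subsets of $\spn{A}$. Hence
\[
\sum_{A'}\frac{|A'|}{|A|}\,c(A',B)
=\frac{\sum_{A'}|A'\cap\spn{B}|+\sum_{A'}|B\cap\spn{A'}|}{2\,|A|\,|B|}
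\le\frac{|A\cap\spn{B}|+|B\cap\spn{A}|}{2\,|A|\,|B|}.
\]

(iii) Passing to subsets cannot increase the numerator, and $|A'|\ge|A|/3$ and $|B'|\ge|B|/3$.

(iv) The node sends $\min A$ and $\max A$. The neighbor replies with $\min B$, $\max B$, $|B|$, and $|B\cap\spn{A}|$.
\end{proof}

\subsection{The Algorithm for Halving Candidate Sets}

Let $H$ be a subgraph of $G$ in which every node $v$ holds a set $A_v$ of candidate colors. The cost of an edge $\{u,v\}$ is $c(A_u,A_v)$, and the \emph{total cost} is the sum of the costs of the edges of $H$.

\begin{lemma}[Halving Lemma]\label{lem:halving}
Given $\psi$, every node $v$ of $H$ can replace $A_v$ by one of its halves so that the total cost grows by a factor of at most $1+120/T$. The algorithm is deterministic, takes $O(T)$ rounds, and uses messages of $O(\log\calC)$ bits.
\end{lemma}

\begin{proof}
The nodes learn the costs of their edges by Lemma~\ref{lem:cost}(iv). They compute the coloring $s$ of Lemma~\ref{lem:defective} with these costs as weights, and tell their neighbors the result. Then we process the $T$ color classes of $s$ one after another. When its class is processed, node $v$ replaces $A_v$ by a half $A'$ that minimizes
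\[
\sum_{u:\ \{u,v\}\in E(H),\ s(u)\ne s(v)}c(A',A_u),
\]
where $A_u$ is the set that $u$ currently holds. By Lemma~\ref{lem:cost}(iv), each class takes $O(1)$ rounds.

Let $W$ be the total cost at the start, and let $W_0\le15W/T$ be the part of it on edges that are monochromatic under $s$. The minimum over the halves is at most their weighted average. So by Lemma~\ref{lem:cost}(ii), summed over $u$, the choice of $v$ does not increase the summed cost of its bichromatic edges. A bichromatic edge has at most one endpoint in each class, so simultaneous choices affect disjoint sets of bichromatic edges. These edges therefore cost at most $W-W_0$ at the end. By Lemma~\ref{lem:cost}(iii), the monochromatic edges cost at most $9W_0$ at the end. The new total is at most $W+8W_0\le(1+120/T)\,W$.
\end{proof}

\section{The Coloring Algorithm}\label{sec:coloring}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
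We compute $\psi$ by Lemma~\ref{lem:initial} and then work in phases. In a phase, $H$ is the graph induced by the uncolored nodes, $m\ge1$ is their number, and $d_H(v)$ is the degree of $v$ in $H$. We maintain the invariant that every uncolored node $v$ has $|L_v|\ge d_H(v)+1$, and that $L_v$ contains no color of a colored neighbor.

\paragraph{One Phase.}
\begin{enumerate}
\item Every node $v$ of $H$ picks any set $A_v\subseteq L_v$ of size $d_H(v)+1$.
\item Apply Lemma~\ref{lem:halving} $k$ times. Since $d_H(v)+1\le2^k$, each $A_v$ is now a singleton $\{a_v\}$.
\item Node $v$ takes the color $a_v$ permanently, unless some neighbor $u$ in $H$ has $a_u=a_v$ and $\psi(u)<\psi(v)$ in lexicographic order.
\item Newly colored nodes announce their colors, and their neighbors delete these colors from their lists.
\end{enumerate}
Since $\psi$ is proper, Step~3 never gives two neighbors the same color. In Step~4, a node loses at least as many uncolored neighbors as list entries, so the invariant is preserved.

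\paragraph{Progress.}
By Lemma~\ref{lem:cost}(i), the total cost after Step~1 is at most
\[
\sum_{\{u,v\}\in E(H)}\left(\frac1{2|A_u|}+\frac1{2|A_v|}\right)
=\sum_{v\in V(H)}\frac{d_H(v)}{2(d_H(v)+1)}<\frac m2 .
\]
Step~2 multiplies it by at most $(1+120/T)^k\le e^{0.4}<3/2$, so it ends below $3m/4$. By Lemma~\ref{lem:cost}(i) again, the final total cost is the number of edges $\{u,v\}$ of $H$ with $a_u=a_v$. Each such edge blocks only one of its endpoints in Step~3. Hence fewer than $3m/4$ nodes remain uncolored.

\paragraph{Wrap Up.}
All nodes are colored after $O(\log n)$ phases. Each phase takes $O(kT)=O(\log^2\Delta)$ rounds, and all messages have $O(\log\calC)$ bits.
\end{proof}

\section{The Algorithm for Weighted Average Defective Coloring}\label{sec:defalg}

It remains to prove Lemmas~\ref{lem:initial} and~\ref{lem:defective}. In a graph with nonnegative edge weights, we write $W(v)$ for the total weight of the edges at $v$. If $W$ is the total weight of all edges, then $\sum_vW(v)=2W$.

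\subsection{One Step of Color Reduction}

\begin{lemma}[after \cite{Lin92,Kuh09,KS18}]\label{lem:step}
Let $q\ge2$ be a power of two, and let a weighted graph be properly colored by strings of $b$ bits. Knowing the colors of its neighbors and the weights of its edges, each node $v$ can choose a \emph{name} of $2\log q$ bits such that its edges to neighbors with the same name weigh at most $(b/q)\,W(v)$.
\end{lemma}

\begin{proof}
Let $f_v$ be the polynomial over $\F_q$, of degree less than $b$, whose coefficients are the bits of the color of $v$. For a neighbor $u$ we have $f_u\ne f_v$, so these polynomials agree at fewer than $b$ points. By averaging, $v$ can pick a point $x_v\in\F_q$ such that its edges to neighbors $u$ with $f_u(x_v)=f_v(x_v)$ weigh at most $(b/q)\,W(v)$. It takes the name $(x_v,f_v(x_v))$. Any neighbor $u$ with the same name has $x_u=x_v$, and hence $f_u(x_v)=f_v(x_v)$.
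\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
Start with the identifiers as colors. While the colors have $b>T$ bits, exchange them in $b$ rounds and apply Lemma~\ref{lem:step} with unit weights and with the power of two $q$ satisfying $b\Delta<q\le2b\Delta$. Since $b\Delta/q<1$, the names form a proper coloring, which replaces the old one. The new length is $2\log q\le2\log(2b)+2k\le b/2$, because $b>300k$. The round counts thus form a geometrically decreasing sequence with sum $O(\log n)$. Finally, pad the colors to $T$ bits.
\end{proof}

\subsection{From Names to Time Slots}

\begin{proof}[Proof of Lemma~\ref{lem:defective}]
The nodes exchange their $\psi$-colors, apply Lemma~\ref{lem:step} with $b=T$ and $q=T^2$, and exchange their names. The edges whose endpoints have the same name weigh at most $\frac12\sum_vW(v)/T=W/T$ in total. We set these edges aside. Below, ``edge'' and ``neighbor'' refer to the remaining edges, while $W$ and $W(v)$ keep their values.

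A name has $4\log T$ bits. Node $v$ reads its name as $(\alpha_0,\dots,\alpha_3)\in\F_T^4$ and defines
\[
g_v(t):=t^4+\alpha_3t^3+\alpha_2t^2+\alpha_1t+\alpha_0 .
\]
The polynomials of two neighbors agree at no more than $3$ points, and each $g_v$ takes any given value at most $4$ times.

Initially all nodes are \emph{undecided}. We run one round for each $t\in\F_T$, in a fixed order. In round $t$, an undecided node $v$ announces $g_v(t)$, and a decided node $v$ announces its color $s(v)$. For an undecided node $v$, let $X_t(v)$ be the weight of its edges to neighbors that announce the value $g_v(t)$ in this round. If $X_t(v)\le7W(v)/T$, then $v$ decides on $s(v):=g_v(t)$.

\emph{Every node decides.} A neighbor $u$ of $v$ announces $g_v(t)$ in at most $3$ rounds while $u$ is undecided, and in at most $4$ rounds afterwards. If $v$ never decided, we would have $\sum_tX_t(v)\le7W(v)$, although each of the $T$ terms exceeds $7W(v)/T$. This is impossible.

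\emph{The monochromatic edges are light.} Consider an edge $\{u,v\}$ with $s(u)=s(v)$, where $v$ decides in round $t$ and $u$ decides in that round or earlier. In round $t$, node $u$ announces $s(u)=g_v(t)$, so the edge is counted in $X_t(v)$. All such edges together therefore weigh at most $\sum_v7W(v)/T=14W/T$.

Adding the edges that we set aside gives the bound $15W/T$. The algorithm takes $T+2$ rounds, and its messages have $O(T)$ bits.
\end{proof}

\end{document}
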